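\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Birationally non-rigid threefolds\\ with a twisted pencil\\
of del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that Grinenko's conjecture on the birational rigidity of del Pezzo
fibrations of degree one is false. It remains false for semistable fibrations
and for fibrations with quotient singularities. In particular, we construct a
fibration with just two singular points, both terminal cyclic quotients, which
satisfies the $K^2$-condition and is birational to a Fano threefold of Picard
rank one.
\end{abstract}

\section*{Introduction}

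Our subject is the birational geometry of terminal threefolds fibered over
$\PP^1$ into del Pezzo surfaces of degree one. Pukhlikov [16] proved that a
smooth fibration of this kind is birationally rigid if it satisfies the
$K^2$-condition. Grinenko [7] showed that for smooth fibrations the weaker
$K$-condition is necessary and sufficient. He conjectured that this criterion
holds for arbitrary terminal singularities, see [14, Conjecture 1.1].

The analogous conjecture in degree two was disproved by Abban [1]. In degree
one the known results have been positive. Okada [14] proved rigidity in the
presence of points of type $\frac12(1,1,1)$, under a variant of the
$K^2$-condition. Krylov, Okada, Paemurru and Park [12] proved it for $cA_1$
points under the $K^2$-condition. Two restrictions on the singularities have
been regarded as natural. One is to allow only quotient singularities, as in
[3,11,14]. The other is semistability, proposed by Abban, Fedorchuk and Krylov
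[2, Conjecture 6.7]. We show that the conjecture fails in degree one, and that
it still fails under either restriction, semistability being understood as the
T-semistability of [2].

The same mechanism is behind all the examples. Replacing a fiber by another
divisorial valuation over the same point of the base keeps the generic fiber,
but can move the anticanonical class out of the interior of the mobile cone.
The difficulty is to control the singularities of the new model.

Section 1 contains the definitions and a way to compute the Picard rank. In
Section 2 we state the theorem and construct rational fibrations with
arbitrarily large $K^3$, by means of a fiberwise transformation of the kind
studied by Park [15] and Grinenko [8]. Section 3 gives the semistable example.
It is obtained from a singular member of Grinenko's family with two pencils [7].
Sections 4--6, the main part of the paper, treat quotient singularities. There
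a tower of blow ups turns one fiber into a cycle of eight surfaces, and seven
of them are then contracted to a point.

Two narrower questions are not settled here. Krylov's conjecture
[11, Conjecture 1.3] allows only points of index 2 and 3, whereas our example
has a point of index 8. Conjecture 6.7 of [2] leaves the choice of the notion
of semistability open, and we treat only T-semistability.

\section{Varieties with a pencil of del Pezzo surfaces}

We work over $\CC$. A {\it del Pezzo fibration} is a projective
$\QQ$-factorial terminal threefold $X$ of Picard rank two, with a morphism
$X\to\PP^1$ with connected fibers for which $-K_X$ is relatively ample. Its
degree is $(K_X^2\cdot F)$, where $F$ is a fiber. In this paper the degree is
always one.

Two fibrations are {\it square birational} if their generic fibers are
isomorphic over an isomorphism of the bases. The fibration $X$ is
{\it birationally rigid} if every Mori fiber space birational to $X$ is square
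birational to $X/\PP^1$.

The {\it $K$-condition} says that $-K_X$ is not in the interior of the closed
cone of mobile divisors. The {\it $K^2$-condition} says that $K_X^2$ is not in
the interior of the Mori cone $\overline{NE}(X)$.

\begin{prop}
If $(K_X^2\cdot N)\leq0$ for a nef class $N\neq0$, then both conditions hold.
\end{prop}

{\bf Proof.} The $K^2$-condition is clear. If $-K_X-\epsilon F$ is mobile for
some $\epsilon>0$, then
$$
0\leq((-K_X-\epsilon F)^2\cdot N)=(K_X^2\cdot N)-2\epsilon(-K_X\cdot F\cdot N).
$$
Hence $(-K_X\cdot F\cdot N)=0$, so $N$ is a positive multiple of $F$. This
contradicts $(K_X^2\cdot F)=1$. Q.E.D.

\subsection*{Sextic hypersurfaces}

Let $T=T(b_x,b_y,b_z,b_w)$ be the toric $\PP(1,1,2,3)$-bundle over $\PP^1$
with base coordinates $t_0,t_1$ of class $F$ and fiber coordinates $x,y,z,w$
of classes
$$
H+b_xF,\qquad H+b_yF,\qquad 2H+b_zF,\qquad 3H+b_wF.
$$
The product of these four classes is zero. So for a normal hypersurface
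$X\in|6H+eF|$ we have $(H^2\cdot F)=1$ and
\begin{equation}\label{num}
\begin{aligned}
-K_X&=H+(2+b_x+b_y+b_z+b_w-e)F,\\
H^3&=\frac e6-b_x-b_y-\frac{b_z}2-\frac{b_w}3.
\end{aligned}
\end{equation}
If $b_x,b_y,b_z,b_w\leq0$, then a multiple of $H$ is free, so $H$ is nef. If
$w^2$ and $z^3$ enter the equation with non-zero constant coefficients, then
$X$ lies in the smooth locus of $T$ and all its fibers are integral.

We use two standard criteria of terminality [17]. An isolated hypersurface
singularity with a Du Val hyperplane section is terminal; this applies whenever
the quadratic part has rank at least two. The quotient of an isolated
singularity $uv=g(t,y^2)$, $g(t,0)\neq0$, by the involution
$(u,v,y,t)\mapsto(-u,-v,-y,t)$ is also terminal (type $cA/2$).

\subsection*{The Picard rank}

Suppose that $X\to\PP^1$ is a terminal threefold with integral fibers, that
$-K_X$ is relatively ample, and that the generic fiber has Picard rank one.
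Then ${\rm Cl}\,X\otimes\QQ$ is spanned by $K_X$ and $F$, so $X$ is a del
Pezzo fibration. The condition on the generic fiber will be checked by monodromy.

\begin{lem}
Assume that in suitable coordinates one fiber of $X\subset T$ is the surface
$w^2=z^3+xy^5$, and that $X$ is smooth along it. Then the monodromy on $H^2$
around this fiber has order $30$, and the generic fiber has Picard rank one.
The last assertion remains true after a small perturbation of the equation of $X$.
\end{lem}

{\bf Proof.} The fiber has one singular point, of type $E_8$. Its Milnor
lattice is the whole of $K^\perp$ in the second cohomology of a nearby smooth
fiber. The monodromy of $w^2-z^3-y^5$ is a Coxeter element, and its eigenvalues
are the primitive 30th roots of unity. Thus the only invariant classes are the
multiples of $K$. Divisors on the generic fiber give invariant classes. A small
perturbation keeps the fibers over a fixed small circle smooth and does not
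change the monodromy along that circle. Q.E.D.

In the examples the coefficients vary in an affine space. The word ``general''
refers to finitely many Zariski open conditions. When we invoke the last
assertion of Lemma 1.1, we also take the coefficients close to those of a
specified member. These requirements are compatible, since a Euclidean open set
is Zariski dense.

\section{Statement of the theorem.\protect\\ The rational examples}

{\bf Theorem.} {\it There exist del Pezzo fibrations of degree one over
$\PP^1$ with the following properties.}

(i) {\it For every $N\geq1$, a Gorenstein fibration $X_N$ with
$K_{X_N}^3=8N-4$, which satisfies the $K^2$-condition and is a rational variety.}

(ii) {\it A Gorenstein fibration which is T-semistable over every point of
$\PP^1$, satisfies the $K$-condition, and is not birationally rigid. Its fibers
have only singularities of types $A_1$ and $D_4$.}

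(iii) {\it A fibration with exactly two singular points, terminal cyclic
quotient singularities of indices $3$ and $8$, which satisfies the
$K^2$-condition and is birational to a $\QQ$-factorial terminal Fano threefold
of Picard rank one.}

{\it All these fibrations satisfy the $K$-condition.}

\medskip

{\bf Corollary.} {\it Grinenko's conjecture is false in degree one. Pukhlikov's
theorem in degree one does not extend to arbitrary terminal quotient
singularities.}

\subsection*{Proof of part (i)}

Let $A_0,A_1$ be general forms of degree 5 in variables of weights $1,1,2,3$.
Set
$$
A(t;x,y,z,w)=t_0A_0(t_0x,y,z,w)+t_1A_1(t_0x,y,z,w),
$$
and define $X_0\subset T(-1,0,0,0)$ by the equation $w^2=z^3+xA$. In the
variables $u_i=t_ix$ this is a sextic in $\PP(1,1,1,2,3)$ which is linear in
$u_1$. Therefore $X_0$ is rational.

By Bertini's theorem, a singular point of $X_0$ either lies on $x=0$ or is the
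point $t_0=y=z=w=0$. At the latter the quadratic part is $w^2-czw$ with
$c\neq0$. On $x=0$ a singular point must satisfy $z=w=\tau=0$, where $\tau(t)$
is the coefficient of $y^5$ in $A$. There the quadratic part is
$w^2-x(\tau+\dots)$, of rank three. So $X_0$ is terminal. The member
$A_0=y^5$, $A_1=(t_0x)^5$ satisfies the hypothesis of Lemma 1.1 at $t_1=0$.
Hence $X_0$ is a del Pezzo fibration.

Let $p(t_0,t_1)$ be a general form of degree $N$. Substitute
$(p^6x,y,p^2z,p^3w)$ for $(x,y,z,w)$ and divide by $p^6$. We obtain the
hypersurface
$$
X_N\subset T(-1-6N,0,-2N,-3N),\qquad w^2=z^3+xA(t;p^6x,y,p^2z,p^3w),
$$
with $e=-6N$. It is isomorphic to $X_0$ where $p\neq0$. Over a zero of $p$ the
fiber is $w^2=z^3+\tau xy^5$ with $\tau\neq0$. This surface has one singular
point, which is Du Val, and the neighboring fibers are smooth. So $X_N$ is a
rational Gorenstein del Pezzo fibration. By (\ref{num}),
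$$
-K_{X_N}=H+(1-5N)F,\qquad H^3=1+7N.
$$
Thus $K_{X_N}^3=8N-4$ and $(K_{X_N}^2\cdot H)=3-3N\leq0$. Since $H$ is nef,
Proposition 1.1 applies. Q.E.D.

\section{Semistable fibrations}

\subsection*{A sufficient condition for semistability}

We recall the definition from [2, Section 1.2]. Let $R$ be a local ring of
$\PP^1$ at a closed point, with parameter $t$. The fibration is written over
$R$ as an intersection $\Phi=\Psi=0$ of forms of degrees 6 and 3 in
$\PP(1,1,2,3,3)$, with coordinates $x,y,z,w,s$. For a sextic hypersurface one
may take $\Psi=s$.

Given integers $a,b,c,d,e$, substitute $(t^ax,t^by,t^cz,t^dw,t^es)$ into
$\Phi$ and $\Psi$. Let $m$ and $h$ be the least valuations of the coefficients
of the two resulting forms. Fix $0<\epsilon\ll1$. The model is
{\it T-semistable} if
\begin{equation}\label{ss}
m+\frac67(h-a-b-c-d-e)+\epsilon(2h+3c-2d-2e)\leq0
\end{equation}
for all weights, all coordinates over $R$, and all generators $\Phi,\Psi$.
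By [2], every smooth del Pezzo surface of degree one over $\CC(\PP^1)$ has
T-semistable models, and they are standard models in the sense of Corti [5].

\begin{prop}
A sextic hypersurface over $R$ with smooth generic fiber is T-semistable if its
closed fiber avoids the singular points of $\PP(1,1,2,3)$ and has only
singularities of types $A_1$ and $D_4$.
\end{prop}

{\bf Proof.} Reducing $\Phi$ and $\Psi$ modulo $t$ can only increase $m$ and
$h$. So we may assume that they have coefficients in $\CC$ and define the
closed fiber $S$. Then $m$ and $h$ are the least weights of their monomials.

At least one of $w,s$ occurs in $\Psi$. Name the variables so that $s$ has the
least weight among those which occur. If $w$ occurs as well, then $d\geq e$,
and adding a multiple of $w$ to $s$ does not change the weight filtration.
Hence we may assume that $\Psi=s-C(x,y,z)$. Put $\delta=e-h\geq0$.

The surface $S$ is given by the sextic $G=\Phi(x,y,z,w,C)$. Since $\Phi$ is at
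most quadratic in $(w,s)$, every monomial of $G$ has weight at least
$m-2\delta$, and those divisible by $w$ have weight at least $m-\delta$. The
monomials $z^3$ and $w^2$ occur in $G$. As $C\in(x,y)$, they occur in $\Phi$
too, so that
\begin{equation}\label{cd}
3c\geq m,\qquad 2d\geq m.
\end{equation}
We claim that
\begin{equation}\label{claim}
a+b+\delta+\frac c2+d\geq m.
\end{equation}
Both (\ref{cd}) and (\ref{claim}) are unchanged when a multiple of
$(1,1,2,3,3)$ is added to the weights. So we may assume that $0=a\leq b$. If
$m\leq0$, the claim follows from (\ref{cd}). Let $m>0$, and look at the
monomials of $G(1,y,z,w)$.

1) If $y^j$ occurs for some $j\leq3$, then $3b\geq m-2\delta$, so
$b+\delta\geq m/3$.

2) If $y^jz$ occurs for some $j\leq2$, then $2b+c\geq m-2\delta$, so
$b+\delta+c/2\geq m/2$.

3) If $w$ or $yw$ occurs, then $b+d+\delta\geq m$.

In each of these cases (\ref{claim}) follows from (\ref{cd}).

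4) Otherwise the origin is a singular point whose quadratic part does not
involve $y$. It is therefore of type $D_4$. Its quadratic part is proportional
to $(w+\kappa z)^2$, and the restriction of its cubic part to $w=-\kappa z$ is
square-free. Since $y^3$ and $y^2z$ are absent, $\kappa\neq0$ and $y^2w$ occurs.
Hence $2c\geq m-2\delta$ and $2b+d\geq m-\delta$, which gives
$$
b+\delta+\frac c2+d=\frac{2b+d+\delta}2+\frac{c+\delta}2+\frac d2
\geq\frac m2+\frac m4+\frac m4.
$$

The claim is proved. By (\ref{cd}) and (\ref{claim}), the left-hand side of
(\ref{ss}) equals
$$
m-\frac67(a+b+c+d+\delta)+\epsilon(3c-2d-2\delta)
\leq\left(\epsilon-\frac17\right)(3c-m)\leq0.
$$
Q.E.D.

\subsection*{Proof of part (ii)}

Let $f$ and $g$ be forms of bidegrees $(4,4)$ and $(6,6)$ in $(t_0,t_1)$ and
$(x,y)$, general subject to two requirements.

a) If a monomial contains $t_0$ and $y$ with exponents $i$ and $j$, then it
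occurs in $f$ only if $i+2j\geq4$, and in $g$ only if $i+2j\geq6$.

b) For $x=0$ we have $f=0$ and $g=t_1^5(t_1-t_0)y^6$.

Consider the equation
\begin{equation}\label{two}
w^2=z^3+fz+g.
\end{equation}
It defines a hypersurface $U\subset T(0,0,2,3)$ over the line $(t_0:t_1)$.
Exchanging the two pairs of variables, we get a hypersurface $U^+$ over the
line $(x:y)$. The complements of the curves $\{x=y=0\}\subset U$ and
$\{t_0=t_1=0\}\subset U^+$ are canonically isomorphic.

\begin{lem}
$U^+$ is a del Pezzo fibration, and one of its local monodromies has order
$30$. The generic fiber of $U$ has Picard rank one.
\end{lem}

{\bf Proof.} The coefficients of $t_0^6x^6$ and $t_1^6x^3y^3$ in $g$ are free.
By Bertini's theorem, the singular points of $U^+$ satisfy $x=0$, or $t_0=y=0$,
or $t_0=t_1=0$. On the last two loci $f=g=0$, so a singular point has $z=w=0$.
This leaves only the point $t_0=y=z=w=0$, where the section $t_0=0$ has a
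singularity $D_4$.

The fiber $x=0$ is of the form required in Lemma 1.1. The threefold is smooth
along it, because $t_0^6xy^5$ occurs in $g$. This proves the first assertion.
The Picard group of the generic fiber of $U$ is a quotient of
${\rm Cl}\,U^+$, which has rank two, and the non-torsion class of $\{t_0=0\}$
maps to zero. Q.E.D.

Now substitute $(x,t_0^2y,t_0^2z,t_0^3w)$ for $(x,y,z,w)$ in (\ref{two}) and
divide by $t_0^6$. By a), the result is a polynomial. It defines a hypersurface
$$
X\subset T(0,-2,0,0),\qquad X\in|6H|,
$$
which is isomorphic to $U$ where $t_0\neq0$.

\begin{lem}
The fibers of $X$ have only singularities of types $A_1$ and $D_4$, and the
general fiber is smooth.
\end{lem}

{\bf Proof.} The fiber $t_0=0$ is $w^2=z^3+x^2f_2z+x^3g_3$, where $f_2$ and
$g_3$ are general binary forms of degrees 2 and 3. Its only singular point is
$x=z=w=0$, of type $D_4$.

Let $t_0\neq0$. A singular point of a fiber on $x=0$ requires that the
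coefficients of $y^6$ and $xy^5$ in $g$ vanish together, which does not happen.
On $x=1$, a singular point has $w=0$. The coefficients of $1,y,y^2,z,yz$ in the
equation of the fiber are free. So being singular at a given point $(t,y,z)$
is a condition of codimension 3 on $(f,g)$, and having a singularity other than
$A_1$ is of codimension 4. The point varies in dimension 3. Q.E.D.

By the two lemmas, $X$ is a Gorenstein del Pezzo fibration. By Proposition 3.1
it is T-semistable. Formula (\ref{num}) gives $-K_X=H$. The equation of the
surface $y=0$ does not involve $t_0,t_1$. This surface is therefore swept out
by curves $\Gamma$ with $(H\cdot\Gamma)=0$ and $(F\cdot\Gamma)=1$. Hence
$H-\lambda F$ is not in the mobile cone for any $\lambda>0$, and the
$K$-condition holds.

A local monodromy of $X/\PP^1$ preserves the Milnor lattice of each singular
point of the fiber and is trivial on the orthogonal complement of their sum.
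The lattices $A_1$ and $D_4$ have no automorphisms of order 5, so no local
monodromy has order 30. Thus $X$ and $U^+$ are birational but not square
birational. Q.E.D.

\section{Quotient singularities I.\protect\\ A link to a Fano threefold}

Let $V\subset T(0,0,-1,0)$ be the hypersurface of class $6H+F$ given by
\begin{equation}\label{V}
t_1w^2+a_1zw+a_3w=t_0^4z^3+t_0a_2z^2+a_4z+a_6.
\end{equation}
Here $a_i$ is a general form of degree $i$ in $(x,y)$. In $(t_0,t_1)$ the forms
$a_1,a_2,a_4$ are quadratic and $a_3,a_6$ are linear. By (\ref{num}), $-K_V=H$
is nef and $H^3=2/3$. After a linear change of $x,y$ we may assume that
$a_1=2x$ at $(t_0,t_1)=(0,1)$.

\begin{prop}
$V$ is a del Pezzo fibration. Outside the fiber $t_0=0$ it has exactly one
singular point, of type $\frac13(1,1,2)$, which lies in the fiber $t_1=0$.
\end{prop}

{\bf Proof.} Varying $a_6$, we see that $V$ is smooth outside the curve
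$x=y=0$. This curve is given by $t_1w^2=t_0^4z^3$, and $V$ is smooth at its
points with $zw\neq0$. Two points remain.

At the point $z=t_1=0$ the equation eliminates $t_1$, and we get
$\frac13(1,1,2)$. Near the point $w=t_0=0$ put $z=t_1=1$. Then $V$ is the
quotient of a hypersurface by the change of sign of $x,y,w$. This involution is
free on the hypersurface outside the origin, so the hypersurface has an isolated
singularity. The quadratic part $w^2+2xw$ is non-degenerate in $x,w$. By the
equivariant splitting lemma the point is of type $cA/2$. So $V$ is terminal.

The fibers with $t_0t_1\neq0$ are integral. The equations of the two other
fibers are linear in $z$ and in $w$ respectively, with coprime coefficients, so
these fibers are integral too. Finally, take $a_6=t_0xy^5+(t_1-t_0)x^6$ and
all the other $a_i$ equal to zero. This member satisfies the hypothesis of
Lemma 1.1 at $t_0=t_1$. Q.E.D.

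\begin{prop}
$V$ is birational to a $\QQ$-factorial terminal Fano threefold of Picard rank
one.
\end{prop}

{\bf Proof.} We play the two-ray game [6]. Put $H_\lambda=H-\lambda F$. The
divisor $Z_1=\{z=0\}$ has class $2H-F$, and
$$
(Z_1^2\cdot H)=\frac83-4<0.
$$
So $H_{1/2}$ is effective but lies outside the mobile cone.

Every term of (\ref{V}) is divisible by $t_0$ or $t_1$. Write the equation as
$t_0G_0+t_1G_1=0$. Then $G_1/t_0=-G_0/t_1$ is a regular section of $6H-F$ on
$V$. For $z=0$ the polynomials $G_0,G_1$ become coprime forms in $x,y,w$. Hence
$Z_1$ is irreducible and birational to $\PP(1,1,3)$, and the section does not
vanish on it. Since $6H-F\sim3Z_1+2F$, the class $H_{1/6}$ is mobile.

The mobile cone is therefore spanned by $F$ and a big class $H_\mu$ with
$1/6\leq\mu<1/2$. As $-K_V$ is nef and big, $V$ is a Mori dream space
[4, Corollary 1.3.2]. Let $\lambda$ increase from $0$ to $\mu$. We cross
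finitely many walls, each giving a small modification, and at $\lambda=\mu$ we
reach a divisorial contraction.

A curve $\Gamma$ contracted at a wall $\lambda$ has
$(H_\lambda\cdot\Gamma)=0$. Also $(F\cdot\Gamma)>0$, since
$H_{\lambda-\epsilon}$ is ample on the current model. Hence
$$
(-K\cdot\Gamma)=\lambda(F\cdot\Gamma)\geq0,
$$
with strict inequality at $\lambda=\mu$. So the small modifications are flops
or flips, and the last step is a $K$-negative divisorial contraction. All these
steps preserve $\QQ$-factorial terminal singularities. The resulting threefold
has Picard rank one and big anticanonical class. Q.E.D.

\section{Quotient singularities II.\protect\\ A cycle of eight surfaces}

We are going to replace the fiber $t_0=0$ of $V$. Substituting $z/t_0^4$ and
$w/t_0^4$ for $z$ and $w$, we obtain the hypersurface $W\subset T(0,0,3,4)$ of
class $6H+9F$ with the equation
\begin{equation}\label{W}
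t_1w^2+a_1zw+t_0^4a_3w=z^3+t_0a_2z^2+t_0^4a_4z+t_0^8a_6.
\end{equation}
From now on $H$ denotes the class on $W$ and its pull-backs. By (\ref{num}),
\begin{equation}\label{HW}
-K_W=H,\qquad H^3=-\frac43.
\end{equation}
In this section we work over the affine line $B=\{t_1=1\}$ and write $t=t_0$.
The fiber $W_0$ over $t=0$ is $w^2+2xzw=z^3$. Over $B$ the threefold $W$ is
smooth outside the curve
$$
\Gamma=\{t=z=w=0\}\cong\PP^1.
$$
Put $\eta=w+(a_1z+t^4a_3)/2$. Then the equation takes the form
\begin{equation}\label{eta}
\eta^2=z^3+b_2z^2+2t^4b_4z+t^8b_6,\qquad b_2\equiv x^2\pmod t,
\end{equation}
where $b_i\in\CC[t][x,y]$ has degree $i$ in $(x,y)$. The discriminant of this
cubic is $4t^8b_2^2(b_4^2-b_2b_6)+O(t^{12})$. So a general member of the pencil
spanned by $x$ and $y$ is a Weierstrass elliptic surface with a fiber of type
$I_8$ at $t=0$. Indeed, (\ref{W}) is the form which Tate's algorithm [18] gives
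for such a fiber.

\subsection*{The tower of blow ups}

Near $\Gamma$ the ambient space is the total space of
${\cal O}\oplus{\cal O}(2)\oplus{\cal O}(3)$ over $\Gamma$, with fiber
coordinates $(t,z,w)$. We apply the usual toric resolution of a fiber of type
$I_n$ in these coordinates. Put
$$
e_z=(0,1,0),\quad e_w=(0,0,1),\quad p_i=(1,i,i),\quad q_i=(1,i,i+1).
$$
Subdivide the cone $\langle p_0,e_z,e_w\rangle$ successively at
$$
p_1,\ p_2,\ p_3,\ p_4,\ q_1,\ q_2,\ q_3.
$$
Since $p_{i+1}=p_i+e_z+e_w$ and $q_i=p_i+e_w$, each step is a blow up with a
smooth center. Let $Z$ be the proper transform of $W$. Let
$\widetilde D\subset Z$ be the inverse image of a general member of the pencil.

\begin{prop}
The threefold $Z$ is smooth and $-K_Z=H$. Its fiber over $t=0$ is a sum of
eight prime divisors $\Theta_0+\dots+\Theta_7$. The curves
$\theta_i=\Theta_i\cap\widetilde D$ form, in this order, a cycle of
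$(-2)$-curves on $\widetilde D$. Here $\Theta_0$ is the proper transform of
$W_0$, and $t,z,w$ have orders $1,1,2$ along $\Theta_1$.
\end{prop}

{\bf Proof.} The equation (\ref{W}) has order $2i$ along $p_i$ and $2i+1$ along
$q_i$. These numbers are the discrepancies of the corresponding divisors, so
$-K_Z=H$.

Let all the coefficients of (\ref{W}) vary, including those of $t_1w^2$ and
$z^3$, which can be normalized afterwards by scaling $w$ and $z$. For each
maximal cone there is a monomial which attains the order of the equation on all
three rays:
$$
\begin{array}{l|l}
\mbox{cone}&\mbox{monomial}\\ \hline
\langle e_z,p_i,p_{i+1}\rangle,\ 0\leq i\leq3&w^2\\
\mbox{spanned by rays $p_i$ and $q_j$ only}&zw\\
\langle e_w,p_0,q_1\rangle&z^3\\
\langle e_w,q_i,q_{i+1}\rangle,\ i=1,2&tz^2\\
\langle e_w,q_3,p_4\rangle&t^4z\\
\langle e_z,e_w,p_4\rangle&t^8
\end{array}
$$
The coefficient of each of these monomials moves in a free system on $\Gamma$.
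So the transformed linear system is free near the exceptional locus. By
Bertini's theorem $Z$ is smooth, and near that locus it is transversal to the
toric strata.

On each of the seven new rays the order is attained by $a_1zw$ and by one of
$w^2$, $ta_2z^2$. The restricted system thus maps the corresponding divisor
onto a variety of dimension at least two. Its general member is irreducible and
dominates $\Gamma$. Together with the transform of $W_0$, this gives eight
components of the fiber, each of which meets $\widetilde D$ in a curve.

Near $t=0$ the surface $\widetilde D$ is smooth and crepant over its image. So
it is the minimal resolution, and its fiber is a reduced cycle of eight
$(-2)$-curves. Each component of the fiber of $Z$ therefore cuts out exactly
one of them. Let $\Theta_1$ correspond to $q_1$. Both $zw$ and $z^3$ attain the
order on the two rays of the cone $\langle p_0,q_1\rangle$, so $\theta_1$ meets
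$\theta_0$. We number the remaining components along the cycle. Q.E.D.

\subsection*{A mobile divisor}

Write $\Theta_8=\Theta_0$, $\theta_8=\theta_0$, and set
$$
L=H+\sum_{i=2}^8\frac{i-1}8\,\Theta_i.
$$
We have $(H\cdot\theta_0)=1$, and $H$ is trivial on the other curves of the
cycle. Intersecting on $\widetilde D$, we get
\begin{equation}\label{L}
(L\cdot\theta_1)=1,\qquad(L\cdot\theta_i)=0\quad\mbox{for }2\leq i\leq8.
\end{equation}
The construction depends on the fact that a multiple of $L$ has no fixed
components. This follows from the existence of one special octic.

\begin{lem}
There is a form $Q\in\CC[t][x,y,z,w]$ of degree $8$ with
$\ord_{\Theta_0}Q=0$ and $\ord_{\Theta_1}Q\geq7$.
\end{lem}

{\bf Proof.} Put $y=1$ and work in the completed local ring of $\Theta_1$.
There $t$ and $z$ are uniformizers, $x$ is a unit, and
$\eta\equiv xz\pmod{t^2}$. Put $\rho=z+b_2-x^2$, so that $t$ divides $\rho$.
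Let $r$ be the square root of $x^2+\rho=z+b_2$ with $r\equiv x\pmod t$.

For $\eta'=zr+t^4b_4/r$, equation (\ref{eta}) gives
$\eta^2\equiv\eta'^2\pmod{t^8}$. As $\eta+\eta'$ has order one,
$$
\eta\equiv zr+t^4b_4/r\pmod{t^7}.
$$
Write $(r-x)^6=M_6-rM_5$, where
$$
M_6=r^6+15r^4x^2+15r^2x^4+x^6,\qquad M_5=6r^4x+20r^2x^3+6x^5.
$$
Only even powers of $r$ occur, so $M_6$ and $M_5$ are forms in $\CC[t][x,y,z]$
of degrees 6 and 5. Since $z(r-x)^6$ is divisible by $t^7$, we have
$$
zM_6-\eta M_5\equiv-t^4b_4M_5/r\pmod{t^7}.
$$
With $u=\rho/x^2$, the binomial series gives
\begin{align*}
M_5/r&=x^4\left(6(1+u)^{3/2}+20(1+u)^{1/2}+6(1+u)^{-1/2}\right)\\
&\equiv32x^4+16x^2\rho+2\rho^2\pmod{t^3}.
\end{align*}
The last expression is a polynomial. Hence the octic
$$
Q=zM_6-\eta M_5+2t^4b_4(4x^2+\rho)^2
$$
has order at least 7 along $\Theta_1$. For $x=y=0$ it equals $z^4$, so it does
not vanish identically on $W_0$. Q.E.D.

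\begin{prop}
Over $B$ the system $|8L|$ has no fixed components.
\end{prop}

{\bf Proof.} Write the divisor of $Q$ on $Z$ as $R+\sum_{i=1}^8c_i\Theta_i$,
where $R$ contains no $\Theta_i$. Then $c_1\geq7$ and $c_8=0$. The curves
$\theta_i$ sweep out $\Theta_i$, so $(R\cdot\theta_i)\geq0$. This means that
$$
2c_i\geq c_{i-1}+c_{i+1}\quad(2\leq i\leq7),\qquad c_1+c_7\leq8.
$$
By concavity $c_7\geq c_1/7\geq1$. So $c_1=7$ and $c_7=1$, and concavity now
forces $c_i=8-i$ for all $i$. Since $\sum\Theta_i$ is the divisor of $t$, we
obtain
$$
R\sim8L\sim8\widetilde D+\sum_{i=2}^8(i-1)\Theta_i.
$$
These two effective divisors have no common component. Q.E.D.

\section{Quotient singularities III.\protect\\ End of the proof}

\subsection*{The contraction}

The divisor $-K_Z$ is nef and big over $B$. By [4] we can run the
$L$-minimal model program over $B$. By Proposition 5.2 all its steps are small,
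and it ends with a model $Z'$ on which $L$ is semiample over $B$. Over $t\neq0$
nothing changes, because $L$ is ample there.

A smooth threefold has no small $K$-negative extremal contractions [13], and a
flop of a smooth threefold is smooth [9]. By induction every step is a flop over
$W$, and $Z'$ is smooth. The flopped curves lie over finitely many points of
$\Gamma$, so a neighborhood of the general surface $\widetilde D$ is unaffected.
We keep the notation $L$, $\Theta_i$, $\widetilde D$ on $Z'$.

Let $\varphi:Z'\to X_B$ be the birational morphism defined by $L$. By
(\ref{L}) it contracts $\Theta_2,\dots,\Theta_8$. So the fiber of $X_B$ over
$t=0$ is the prime divisor $\varphi(\Theta_1)$. We have
$\varphi_*L=-K_{X_B}$. Hence $-K_{X_B}$ is $\QQ$-Cartier and ample over $B$,
and
\begin{equation}\label{disc}
K_{Z'}=\varphi^*K_{X_B}+\sum_{i=2}^8\frac{i-1}8\,\Theta_i.
\end{equation}
In particular, $X_B$ is terminal.

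Glue $X_B$ to $V\setminus\{t_0=0\}$ and call the result $X$. It is terminal,
its fibers are integral, $-K_X$ is relatively ample, and its generic fiber is
that of $V$. So $X$ is a del Pezzo fibration. By Proposition 4.2 it is
birational to a Fano threefold of Picard rank one.

\subsection*{The new singular point}

\begin{prop}
The fiber $t=0$ contains exactly one singular point $P$ of $X$. It is a cyclic
quotient singularity of index $8$.
\end{prop}

{\bf Proof.} Since $X$ is $\QQ$-factorial, the exceptional locus of $\varphi$
has pure codimension one. It is the connected set
$\Theta_2\cup\dots\cup\Theta_8$, and $X_B$ is smooth outside its image. The
discrepancies in (\ref{disc}) are not integers. So this image lies in the
finite set of non-Gorenstein points, and is a single point $P$. The discrepancy
$1/8$ shows that the index $n$ of $P$ is divisible by 8.

Consider the germ of $D=\varphi(\widetilde D)\in|-K_X|$ at $P$. It is
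Cohen--Macaulay by [10, Corollary 5.25] and smooth outside $P$, hence normal.
The morphism $\widetilde D\to D$ contracts a chain of seven $(-2)$-curves. So
$P\in D$ is a singularity $A_7$, and its local fundamental group has order 8.

Let $X^\sharp\to X$ be the index one cover at $P$. It is cyclic of degree $n$,
\'etale outside $P$, and has one point over $P$. The inverse image $D^\sharp$ of
$D$ is a Cartier divisor, since $K_{X^\sharp}$ is Cartier. It is a normal germ,
for the same reason as $D$. Thus its punctured neighborhood is a connected
\'etale cover of degree $n$ of $D\setminus P$. It follows that $n=8$ and that
this cover is the universal one, so $D^\sharp$ is smooth. A germ containing a
smooth Cartier divisor is smooth. Hence $X^\sharp$ is smooth. Q.E.D.

Together with Proposition 4.1, this shows that $X$ has exactly the two singular
points described in the theorem.

\subsection*{The $K^2$-condition}

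Let $s\subset X$ be the closure of the section $x=y=0$. Two general members of
the anticanonical pencil spanned by $x$ and $y$ meet exactly in $s$,
transversally at its generic point. Indeed, this holds on $V$ for $t_0\neq0$
and on $Z'$, and the only new common point $P$ lies on $s$. So $K_X^2=s$.

On $W$ the same section represents $H^2$, so by (\ref{HW}) its degree with
respect to $H$ is $-4/3$. On $Z'$ it meets $\Theta_8$ transversally at one point
and misses the other $\Theta_i$. By (\ref{disc}),
$$
(-K_X\cdot s)=-\frac43+\frac78=-\frac{11}{24}.
$$
Every other irreducible curve on $X$ is not contained in the base locus of the
pencil, and so has non-negative anticanonical degree. Therefore the class
$$
N=-K_X+\frac{11}{24}F
$$
is nef, and $(K_X^2\cdot N)=(s\cdot N)=0$. By Proposition 1.1, $X$ satisfies
the $K^2$-condition and the $K$-condition. This proves part (iii), and with it
the theorem.

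\section*{References}

\begin{enumerate}
\item Abban H., Singular del Pezzo fibrations and birational rigidity,
arXiv:1401.1642.
\item Abban H., Fedorchuk M. and Krylov I., Stability of fibrations over
one-dimensional bases, Duke Math. J., V. 171, 2022; arXiv:1912.08779.
\item Abban H. and Krylov I., Birational rigidity of orbifold degree 2 del
Pezzo fibrations, arXiv:1710.05328.
\item Birkar C., Cascini P., Hacon C. and McKernan J., Existence of minimal
models for varieties of log general type, J. Amer. Math. Soc., V. 23, 2010,
405--468.
\item Corti A., Del Pezzo surfaces over Dedekind schemes, Ann. of Math.,
V. 144, 1996, 641--683.
\item Corti A., Singularities of linear systems and 3-fold birational geometry,
in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000,
259--312.
\item Grinenko M.M., Birational properties of pencils of del Pezzo surfaces of
degree 1 and 2, arXiv:math/0002252.
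\item Grinenko M.M., Gorenstein models of del Pezzo surfaces of degree 1 over
Dedekind schemes, arXiv:math/0003153.
\item Koll\'ar J., Flops, Nagoya Math. J., V. 113, 1989, 15--36.
\item Koll\'ar J. and Mori S., Birational geometry of algebraic varieties,
Cambridge Univ. Press, 1998.
\item Krylov I., Birational geometry of del Pezzo fibrations with terminal
quotient singularities, arXiv:1606.03252.
\item Krylov I., Okada T., Paemurru E. and Park J., $2n^2$-inequality for $cA_1$
points and applications to birational rigidity, arXiv:2205.12743.
\item Mori S., Threefolds whose canonical bundles are not numerically
effective, Ann. of Math., V. 116, 1982, 133--176.
\item Okada T., On birational rigidity of singular del Pezzo fibrations of
degree 1, arXiv:1806.04554.
\item Park J., Birational maps of del Pezzo fibrations, arXiv:math/9912076.
\item Pukhlikov A.V., Birational automorphisms of algebraic threefolds with a
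pencil of del Pezzo surfaces, Izv. Math., V. 62, 1998, 115--155.
\item Reid M., Young person's guide to canonical singularities, Proc. Sympos.
Pure Math., V. 46, Part 1, 1987, 345--414.
\item Tate J., Algorithm for determining the type of a singular fiber in an
elliptic pencil, Lecture Notes in Math., V. 476, 1975, 33--52.
\end{enumerate}

\end{document}
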